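\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tors}{tors}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\title[Brauer groups of Enriques manifolds]{On Brauer groups of Enriques manifolds:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
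We give a short proof that the Enriques manifolds $E_n$, which are covered by Hilbert schemes of K3 surfaces, have Brauer group $\Z/2\Z$. This is the first half of a theorem of Frassineti, Rizzo, Tufo and Verni. We show that the second half is false: the Brauer group of the index three manifolds $T_{3m-1}$ is $\Z/3\Z$, not $(\Z/3\Z)^{\oplus 2}$. The same argument treats the quotients of generalized Kummer varieties of index two and four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Brauer group of a complex Enriques surface has order two, by Poincar\'e duality. Replacing the K3 cover of the surface by a hyper-K\"ahler manifold leads to a class of varieties for which duality no longer gives the answer.

\begin{defin}[\cite{OS11}]
A connected complex manifold $T$ is an \emph{Enriques manifold} if it is not simply connected and its universal cover $\pi\colon X\to T$ is compact hyper-K\"ahler. Its \emph{index} $d$ is the order of $G\coloneqq\pi_1(T)$.
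\end{defin}

By \cite[Section 2]{OS11}, the group $G$ is cyclic, $T$ is projective, and $H^2(T,\cO_T)=0$.

\subsection{Known constructions}\label{sec:constructions}
We consider the following examples of Oguiso and Schr\"oer \cite[Sections 4 and 6]{OS11} (see also \cite{BNWS11}), with the names given to them in \cite{FRTV26}.

\begin{enumerate}[label=\rm(\alph*)]
\item\label{ex:hilb} Let $E=S/G$ be an Enriques surface with K3 cover $S$. For odd $n$, the group $G\simeq\Z/2\Z$ acts freely on the Hilbert scheme $S^{[n]}$. We set $E_n\coloneqq S^{[n]}/G$, so that $E_1=E$.

\item\label{ex:kum} Let $d\in\{2,3,4\}$ and let $N\geq3$ be a multiple of $d$. Let $C=\CC/\Lambda$ and $C'=\CC/\Lambda'$ be elliptic curves, with $\Lambda$ stable under a primitive $d$-th root of unity $\zeta$. Choose $a\in C[N]$, and $a'\in C'$ of order $d$. The automorphism
\[
\psi(u,y)\coloneqq(\zeta u+a,\ y+a')
\]
of $A\coloneqq C\times C'$ induces an automorphism $\sigma$ of order $d$ of the generalized Kummer variety $X=\Kum_{N-1}(A)$, which parametrizes the subschemes of $A$ of length $N$ and sum $0$. For suitable $a$, described in Lemma~\ref{lem:free}, the group $G=\langle\sigma\rangle$ acts freely. The quotient $X/G$ is then denoted by $K_{N-1}$, $T_{N-1}$ or $R_{N-1}$ according as $d=2$, $3$ or $4$.
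\end{enumerate}

Other examples come from moduli spaces of sheaves and complexes on K3 surfaces \cite{OS11,MM26}. We do not treat them here.

\subsection{Main results}
Frassineti, Rizzo, Tufo and Verni state in \cite[Theorem 4.1]{FRTV26} that $\Br(E_n)\simeq\Z/2\Z$ and $\Br(T_{3m-1})\simeq(\Z/3\Z)^{\oplus2}$ for odd $n$ and $m$. We give a simpler proof of the first formula. \emph{The second formula is false}, so their theorem cannot be proved as stated. We prove the following corrected version, in which the parity of $m$ plays no role.

\begin{thm*}[Theorem \ref{thm:main}]
For every odd $n\geq1$ and every $m\geq1$,
\[
\Br(E_n)\simeq\Z/2\Z,\qquad \Br(T_{3m-1})\simeq\Z/3\Z.
\]
Moreover, $\Br(K_n)\simeq(\Z/2\Z)^{\oplus3}$ for odd $n\geq3$, and $\Br(R_{4m-1})\simeq\Z/2\Z$.
\end{thm*}

The faulty step in \cite{FRTV26} is identified in Remark~\ref{rem:error}.

From \cite{FRTV26} we keep the use of the Cartan--Leray spectral sequence, applied to surfaces by Beauville \cite{Bea09}, and the idea of comparing $E_n$ with $E$ using that $n$ is odd. We work in homology, where the only unknown is the kernel of
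\[
\pi_*\colon H_2(X,\Z)_G\longrightarrow H_2(T,\Z).
\]
This kernel is cyclic, and in all the examples it suffices to show that it is non-zero. For $E_n$, this follows in a few lines from the universal family and the vanishing of $H_3(E,\Z)$ (Lemma~\ref{lem:hilb}). We need no comparison of spectral sequences, no integral cohomology of symmetric products, and no description of the Enriques involution on the K3 lattice. For the Kummer quotients, we write down a $2$-cycle in the kernel (Lemma~\ref{lem:kum}).

As in \cite{FRTV26}, one also needs $H_2(X,\Z)$, or equivalently $H^3(X,\Z)$, to be torsion free. That paper quotes this from Markman \cite{Mar07} for $S^{[n]}$, and from Kapfer--Menet \cite{KM18} and Hartlieb--Verni \cite{HV25} for $\Kum_{N-1}(A)$ with $N$ odd. A reader who accepts the same inputs, and wants only the cases in \cite[Theorem 4.1]{FRTV26}, can stop after Section~\ref{sec:examples}. In Section~\ref{sec:torsion} we replace these inputs by a direct argument. It works for all $N\geq3$, and so answers \cite[Question 1.4]{HV25}.

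\section{Spectral sequences and group homology}\label{sec:ss}

From now on, coefficients are integral unless indicated otherwise. Let a finite group $\Gamma$ act on a pair of spaces $(M,M')$. The equivariant homology $H^\Gamma_*(M,M')$ is the homology of the Borel construction, and there is a spectral sequence
\begin{equation}\label{eq:ss}
E^2_{p,q}=H_p\bigl(\Gamma,H_q(M,M')\bigr)\Longrightarrow H^\Gamma_{p+q}(M,M'),
\end{equation}
see \cite[Chapter VII]{Bro82}. For a smooth action on a manifold, $H_*^\Gamma(M)$ is the homology of $M/\Gamma$ if the action is free, and this holds for any action after tensoring with $\Q$. A subscript $\Gamma$ on a module denotes its coinvariants. If $H_i(M,M')=0$ for $i<k$, then \eqref{eq:ss} gives
\begin{equation}\label{eq:lowest}
H_i^\Gamma(M,M')=0\ \text{ for } i<k,\qquad H_k^\Gamma(M,M')=H_k(M,M')_\Gamma .
\end{equation}
The other consequence that we use is also classical.

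\begin{lem}\label{lem:sequence}
Let a cyclic group $G$ of order $d$ act freely on a simply connected manifold $X$. Let $\pi\colon X\to T$ be the quotient and $c_T\colon T\to BG$ its classifying map. There is an exact sequence
\[
H_3(T)\xrightarrow{\ c_{T*}\ }H_3(G)\simeq\Z/d\Z\longrightarrow H_2(X)_G\xrightarrow{\ \pi_*\ }H_2(T)\longrightarrow0 .
\]
\end{lem}

\begin{proof}
In \eqref{eq:ss} for $X$, the row $q=1$ vanishes and $E^2_{2,0}=H_2(G)=0$. Hence $H_2(T)$ is the cokernel of $d^3\colon E^3_{3,0}=H_3(G)\to E^3_{0,2}=H_2(X)_G$. The kernel of this differential is $E^\infty_{3,0}$, the image of the edge map $c_{T*}$.
\end{proof}

\section{Brauer group of Enriques manifolds}\label{sec:brauer}

Let $T=X/G$ be an Enriques manifold. Its Brauer group $\Br(T)=H^2_{\text{\'et}}(T,\cO_T^*)$ is the torsion subgroup of the analytic cohomology group $H^2(T,\cO_T^*)$. Set
\[
J(T)\coloneqq\Ker\bigl(\pi_*\colon H_2(X)_G\to H_2(T)\bigr).
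\]

\begin{prop}\label{prop:brauer}
The group $J(T)$ is cyclic of order dividing $d$, and $\Br(T)$ is the Pontryagin dual of the finite group
\[
H_2(T)_{\tors}=\bigl(H_2(X)_G\bigr)_{\tors}\big/J(T).
\]
\end{prop}

\begin{proof}
The first assertion and the displayed equality follow from Lemma~\ref{lem:sequence}. Since $H^2(T,\cO_T)=0$, the exponential sequence gives $\Br(T)\simeq H^3(T)_{\tors}$. This is dual to $H_2(T)_{\tors}$ by universal coefficients.
\end{proof}

We now show that $J(T)\neq0$ in all the examples, starting with construction~\ref{ex:hilb}.

\begin{lem}\label{lem:hilb}
For every odd $n\geq1$, the group $J(E_n)$ has order $2$.
\end{lem}

\begin{proof}
Let $Z\subset S^{[n]}\times S$ be the universal subscheme, with the diagonal action of $G$, and let $Z'$ be a resolution of singularities of $Z/G$. The projections induce morphisms
\[
E_n\xleftarrow{\ q\ }Z'\xrightarrow{\ r\ }E,
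\]
where $q$ is generically finite of degree $n$. The double covers of $E_n$ and of $E$ both pull back to $Z\to Z/G$, so $c_{E_n}\circ q$ is homotopic to $c_E\circ r$.

Let $x\in H_3(E_n)$. By the projection formula, $nx=q_*x'$ for some $x'\in H_3(Z')$. As $H_3(E)\simeq H^1(E)=0$, we get
\[
n\,c_{E_n*}(x)=c_{E*}(r_*x')=0\quad\text{in }\Z/2\Z .
\]
Since $n$ is odd, $c_{E_n*}$ vanishes on $H_3(E_n)$, and Lemma~\ref{lem:sequence} concludes.
\end{proof}

Next we recall the standard description of $H^2(X)$. Let $\Sigma$ be a surface and $\omega\in H^2(\Sigma)$. We denote by $\omega^{(N)}\in H^2(\Sigma^{(N)},\Q)$ the unique class on the symmetric product whose pull-back to $\Sigma^N$ is $\sum_i\pr_i^*\omega$.

\begin{thm}[{\cite[Sections 6 and 7]{Bea83}, \cite[Section 4]{Yos01}, \cite[Section 5]{KM18}}]\label{thm:H2}
Let $X=\Sigma^{[N]}$ with $\Sigma$ a K3 surface and $N\geq2$, or $X=\Kum_{N-1}(\Sigma)$ with $\Sigma$ an abelian surface and $N\geq3$. Then $X$ is simply connected, and the non-reduced subschemes form an irreducible divisor, of class $2\delta$ with $\delta\in H^2(X)$. Pulling back $\omega^{(N)}$ along the Hilbert--Chow morphism $X\to\Sigma^{(N)}$ defines an injection $\mu\colon H^2(\Sigma)\to H^2(X)$, and
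\[
H^2(X)=\mu\bigl(H^2(\Sigma)\bigr)\oplus\Z\delta .
\]
\end{thm}

An automorphism of $X$ induced by one of $\Sigma$ commutes with $\mu$ and fixes $\delta$.

For the rest of this section we use the notation of construction~\ref{ex:kum}. Write $\psi=\varphi\times\tau$, where $\varphi(u)=\zeta u+a$ and $\tau(y)=y+a'$. Choose a lift $\tilde a\in\CC$ of $a$ and set
\[
\lambda\coloneqq N\tilde a\in\Lambda,\qquad \tilde u_0\coloneqq\tilde a/(1-\zeta).
\]
The image $u_0\in C$ of $\tilde u_0$ is fixed by $\varphi$. For $u\in C[N]$, let $P_u\subset X$ be the set of subschemes contained in the curve $\{u\}\times C'$. It is the linear system $|N\cdot0|\simeq\PP^{N-1}$ on $C'$. The $P_u$ are pairwise disjoint.

\begin{lem}[{cf.\ \cite[Section 6]{OS11}}]\label{lem:free}
The group $G$ acts freely on $X$ if and only if $\lambda\notin(1-\zeta)\Lambda$.
\end{lem}

\begin{proof}
The condition means that $Nu_0\neq0$. If $Nu_0=0$, then $\sigma$ preserves the projective space $P_{u_0}$, so it has a fixed point.

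Conversely, suppose that a subgroup of order $k>1$ fixes $\xi\in X$. This subgroup acts freely on $A$, so the $0$-cycle of $\xi$ is a sum of $N/k$ orbits. The first coordinates of an orbit are the points $u_0+\eta(u-u_0)$ with $\eta^k=1$, and they add up to $ku_0$. As $\xi$ has sum $0$, we get $Nu_0=0$.
\end{proof}

Let $p$ be the prime dividing $d$. In the K\"unneth decomposition
\[
H_2(A)=H_2(C)\oplus H_2(C')\oplus(\Lambda\otimes\Lambda'),
\]
the automorphism $\psi$ acts trivially on the first two summands and as $\zeta\otimes1$ on the third. The group $\Lambda/(1-\zeta)\Lambda$ is killed by $p$ and has order $|1-\zeta|^2$. Therefore
\begin{equation}\label{eq:coinv}
\bigl(H_2(A)_G\bigr)_{\tors}=(\Lambda\otimes\Lambda')_G=\frac{\Lambda}{(1-\zeta)\Lambda}\otimes\frac{\Lambda'}{p\Lambda'}\simeq
\begin{cases}
(\Z/2\Z)^{\oplus4}&\text{if }d=2,\\
(\Z/3\Z)^{\oplus2}&\text{if }d=3,\\
(\Z/2\Z)^{\oplus2}&\text{if }d=4.
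\end{cases}
\end{equation}

\begin{lem}\label{lem:kum}
If $G$ acts freely on $X=\Kum_{N-1}(A)$, then $J(X/G)\neq0$.
\end{lem}

\begin{proof}
If $W$ is a singular $2$-chain on $X$ with $\sigma$-invariant boundary, then $z=\sigma W-W$ is a cycle and $\pi_*z=0$. We construct such a $W$ for which $z$ is non-zero in $H_2(X)_G$.

\smallskip
\emph{Construction of the cycle.} Define a morphism
\[
f\colon C\times\bigl(C'\smallsetminus C'[N]\bigr)\longrightarrow X
\]
by sending $x=(u,y)$ to the union of the divisor $(N-1)\cdot[x]$ of the curve $\{u\}\times C'$ and the reduced point $(1-N)x\in A$. The two pieces are disjoint because $Ny\neq0$. Multiplication by $1-N$ fixes $A[N]$ pointwise. Hence $f$ commutes with $\psi$ and with translations by $A[N]$, and $f(u,y)\in P_u$ when $u\in C[N]$.

Choose a path $\gamma_0$ in $C'\smallsetminus C'[N]$ from some point $y$ to $y+a'$. Then $\gamma\coloneqq\sum_{k=0}^{d-1}\tau^k\gamma_0$ is a $\tau$-invariant $1$-cycle. Its class $\lambda'\in H_1(C')=\Lambda'$ is $d$ times a lift of $a'$. Since $a'$ has order $d$, we have $\lambda'\notin p\Lambda'$.

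Let $\alpha$ be the image in $C$ of the segment from $\tilde u_0$ to $0$. The $1$-cycle $f(\{0\}\times\gamma)$ lies in $P_0\simeq\PP^{N-1}$, so it is the boundary of a $2$-chain $D$ in $P_0$. Set
\[
W\coloneqq f(\alpha\times\gamma)-D .
\]
Its boundary $-f(\{u_0\}\times\gamma)$ is $\sigma$-invariant, as required. The resulting cycle is
\[
z=f(\beta\times\gamma)+D-\sigma D,\qquad\text{where }\beta\coloneqq\varphi\alpha-\alpha .
\]
Note that $\partial\beta=[a]-[0]$ and $\int_\beta du=(1-\zeta)\tilde u_0=\tilde a$.

\smallskip
\emph{The class of the cycle.} Let $\rho\colon H_2(X)\to\Lambda\otimes\Lambda'$ be the transpose of $\mu$ followed by the K\"unneth projection. It is $G$-equivariant and invariant under translations by $A[N]$. It has two further properties.
\begin{enumerate}[label=\rm(\roman*)]
\item The map $\rho$ vanishes on $H_2(P_u)$. Indeed, every $\omega\in H^1(C)\otimes H^1(C')$ restricts to zero on $\{u\}\times C'$, so $\omega^{(N)}$ restricts to zero on $(\{u\}\times C')^{(N)}$.
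\item For every $1$-cycle $\ell$ on $C$, we have $\rho\bigl(f(\ell\times\gamma)\bigr)=N(N-1)\,[\ell]\otimes\lambda'$. Indeed, the composition of $f$ with the Hilbert--Chow morphism lifts to the map $x\mapsto(x,\dots,x,(1-N)x)$ into $A^N$. So $f^*\mu(\omega)$ is the restriction of $\bigl((N-1)+(1-N)^2\bigr)\omega=N(N-1)\omega$.
\end{enumerate}

Let $t$ denote translation by $a$ on $C$, and also translation by $(a,0)$ on $X$. Since $Na=0$, the chain $\ell\coloneqq\sum_{k=0}^{N-1}t^k\beta$ is a cycle, and its class is $N\tilde a=\lambda$. We have
\[
\sum_{k=0}^{N-1}t^kz=f(\ell\times\gamma)+\sum_{k=0}^{N-1}t^k(D-\sigma D).
\]
The last sum is a cycle, because the other terms are, and it is supported in the disjoint union of the $P_u$. Applying $\rho$ and using (i) and (ii) gives $N\rho(z)=N(N-1)\,\lambda\otimes\lambda'$, that is,
\[
\rho(z)=(N-1)\,\lambda\otimes\lambda' .
\]
Now $N-1$ is prime to $p$, we have $\lambda'\notin p\Lambda'$, and $\lambda\notin(1-\zeta)\Lambda$ by Lemma~\ref{lem:free}. So $\rho(z)$ is non-zero in the tensor product of $\Z/p\Z$-vector spaces \eqref{eq:coinv}. Hence $z$ is non-zero in $H_2(X)_G$.
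\end{proof}

\section{Brauer groups of \texorpdfstring{$E_n$, $K_n$, $T_n$ and $R_n$}{En, Kn, Tn and Rn}}\label{sec:examples}

\begin{thm}\label{thm:main}
For the Enriques manifolds of Section~\ref{sec:constructions}, one has
\begin{align*}
\Br(E_n)&\simeq\Z/2\Z, & \Br(T_{3m-1})&\simeq\Z/3\Z,\\
\Br(K_n)&\simeq(\Z/2\Z)^{\oplus3}, & \Br(R_{4m-1})&\simeq\Z/2\Z .
\end{align*}
\end{thm}

\begin{proof}
For the surface $E=E_1$, Poincar\'e duality and universal coefficients give
\[
H_2(E)_{\tors}\simeq H^2(E)_{\tors}\simeq H_1(E)\simeq\Z/2\Z .
\]
In all other cases, $X$ is as in Theorem~\ref{thm:H2}, with $\Sigma=S$ or $\Sigma=A$. The group $H_2(X)$ is torsion free by Theorem~\ref{thm:torsion} below. Dualizing Theorem~\ref{thm:H2} therefore gives an isomorphism of $G$-modules $H_2(X)\simeq H_2(\Sigma)\oplus\Z$, with trivial action on $\Z$. Thus
\begin{equation}\label{eq:same}
\bigl(H_2(X)_G\bigr)_{\tors}\simeq\bigl(H_2(\Sigma)_G\bigr)_{\tors}.
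\end{equation}

By Proposition~\ref{prop:brauer} and Lemma~\ref{lem:hilb}, both $H_2(E_n)_{\tors}$ and $H_2(E)_{\tors}$ are quotients of the group \eqref{eq:same} by a subgroup of order $2$. They have the same order, so $\Br(E_n)\simeq\Z/2\Z$.

For a Kummer quotient $T$, the group \eqref{eq:same} is the $\Z/p\Z$-vector space \eqref{eq:coinv}. Its subgroup $J(T)$ is cyclic, and it is non-zero by Lemma~\ref{lem:kum}, so it is a line. By Proposition~\ref{prop:brauer}, $\Br(T)$ is a $\Z/p\Z$-vector space of dimension $3$, $1$, $1$ for $d=2$, $3$, $4$ respectively.
\end{proof}

\begin{rem}\label{rem:error}
The value $(\Z/3\Z)^{\oplus2}$ in \cite[Theorem 4.1]{FRTV26} comes from \cite[Lemma 3.9]{FRTV26}. That lemma asserts that the differential
\[
d_3\colon H^1\bigl(G,H^2(\Kum_{N-1}(A))\bigr)\longrightarrow H^4(G,\Z)
\]
vanishes whenever $|G|$ divides $N$. Its proof, like that of \cite[Lemma 3.8]{FRTV26}, uses that the diagonal $A\to A^{(N)}$ induces an isomorphism of fundamental groups. This is not the case. The sum map $A^{(N)}\to A$ induces an isomorphism, and its composition with the diagonal is multiplication by $N$. So the maps $H^i(G,H^1(A^{(N)}))\to H^i(G,H^1(A))$ with $i>0$, which are used there as isomorphisms, are zero. The conditional values of $\Br(K_n)$ and $\Br(R_n)$ in \cite[Remark 4.3]{FRTV26} are affected in the same way.

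The problem is already visible for $N=d=2$. There $X$ is a Kummer K3 surface and $X/G$ is an Enriques surface, so $d_3$ is surjective by \cite[Lemma 3.6]{FRTV26}.
\end{rem}

\section{Vanishing of the torsion in second homology}\label{sec:torsion}

Let $(\Sigma,X)$ be as in Theorem~\ref{thm:H2}, with $\Sigma=C\times C'$ in the Kummer case. Let $M\coloneqq\Sigma^N$ in the K3 case, and let $M$ be the kernel of the sum map $\Sigma^N\to\Sigma$ in the Kummer case. As in \cite{KM18,HV25}, we compare $X$ with the permutation action on $M$. Those papers bound the torsion using the cohomology of the alternating group. We use the symmetric group $\fS\coloneqq\fS_N$, and kill the unwanted classes in open subsets of $X$ whose second homology has no torsion.

We use the following standard fact. Let $Y$ be a complex manifold of dimension $e$, and $F\subset Y$ a closed analytic subset of codimension at least $c$. Then
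\begin{equation}\label{eq:purity}
H_i(Y,Y\smallsetminus F)\simeq H_{\mathrm{c}}^{2e-i}(F)
\end{equation}
vanishes for $i<2c$, and for $i=2c$ it is free on the irreducible components of $F$ of codimension $c$.

For an open set $O\subset\Sigma$, let $X_O\subset X$ be the open set of subschemes supported in $O$, and let $M_O\coloneqq M\cap O^N$. Let $M_O^\circ\subset M_O$ be the set of tuples of distinct points. Its complement has codimension $2$, and the free quotient $M_O^\circ/\fS$ is the locus of reduced subschemes in $X_O$. By \eqref{eq:purity} and \eqref{eq:lowest}, we obtain homomorphisms
\[
j_O\colon H_2^{\fS}(M_O)\simeq H_2(M_O^\circ/\fS)\longrightarrow H_2(X_O),
\]
compatible with inclusions of open sets.

\begin{lem}\label{lem:tube}
Let $O=B\times\Delta$ be one of the following open subsets of $\Sigma$:
\begin{itemize}
\item in the K3 case, a coordinate bidisc;
\item in the Kummer case, the product of one factor $B\in\{C,C'\}$ with a small disc $\Delta$ centred at the origin of the other factor.
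\end{itemize}
Then $H_2(X_O)$ is torsion free.
\end{lem}

\begin{proof}
In the Kummer case, we take $\Delta$ so small that $N$ points of $\Delta$ with sum $0$ on the elliptic curve have sum $0$ in $\CC$.

Let $Y\subset X_O$ be the set of subschemes that embed in $B$ under the projection. (Such transverse subschemes go back to Atiyah and Hitchin \cite{AH88}.) The complement of $Y$ is a nowhere dense closed analytic subset, so $H_2(X_O,Y)$ is free by \eqref{eq:purity}.

A point of $Y$ is the graph of a $\Delta$-valued function on an effective divisor of $B$. Multiplying this function by $s\in[0,1]$ gives a deformation retraction of $Y$ onto the set of subschemes in $X$ contained in $B\times\{0\}$. In the K3 case this set is the contractible space $B^{(N)}$. In the Kummer case it is $\PP^{N-1}$, and a line in it has non-zero class in $H_2(X,\Q)$. In both cases $H_2(Y)$ is free and injects into $H_2(X_O)$. The quotient embeds in the free group $H_2(X_O,Y)$, which proves the lemma.
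\end{proof}

\begin{thm}\label{thm:torsion}
The group $H_2(X)$, and hence $H^3(X)$, is torsion free.
\end{thm}

\begin{proof}
Let $I\subset H_2(X)$ be the image of $j_\Sigma$. The non-reduced locus is an irreducible divisor, so $H_2(X)/I$ embeds in $\Z$ by \eqref{eq:purity}. Thus $I$ contains the torsion of $H_2(X)$ and has rank at least $b_2(X)-1=b_2(\Sigma)$. It suffices to show that $I$ can be generated by $b_2(\Sigma)$ elements, since it is then free.

\smallskip
\emph{The K3 case.} Let $O$ be a bidisc. Then $M_O$ is contractible, so $H_2^{\fS}(M_O)=H_2(\fS)$ is finite, and $j_O=0$ by Lemma~\ref{lem:tube}. Hence $I$ is a subquotient of $H_2^{\fS}(M,M_O)$. By \eqref{eq:lowest}, this group is $H_2(\Sigma^N)_{\fS}=H_2(\Sigma)$, which is generated by $b_2(\Sigma)$ elements.

\smallskip
\emph{The Kummer case.} Here $b_2(\Sigma)=6$ and $M=M_1\times M_2$, where $M_1\subset C^N$ and $M_2\subset C'^N$ are the kernels of the sum maps. Since $M_i/\fS\simeq\PP^{N-1}$, the finitely generated group $H_2^{\fS}(M_i)$ has rank $1$. Moreover, $M_i\subset M_O$ for an open set $O$ as in Lemma~\ref{lem:tube}. So the map $H_2^{\fS}(M_i)\to H_2(X)$ factors through a torsion-free group, and its image is cyclic.

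Let $V\coloneqq M_1\cup M_2\subset M$. The two pieces meet in the fixed point $0$, which is an equivariant retract of each. By Mayer--Vietoris, $H_2^{\fS}(M_1)\oplus H_2^{\fS}(M_2)$ surjects onto $H_2^{\fS}(V)$. The image of $H_2^{\fS}(V)$ in $I$ is therefore generated by two elements. It remains to generate $H_2^{\fS}(M,V)$ by four.

Let $L\subset\Z^N$ be the lattice of vectors with sum $0$, so that $H_1(M_1)=\Lambda\otimes L$ and $H_1(M_2)=\Lambda'\otimes L$. The K\"unneth formula and \eqref{eq:lowest} give
\[
H_2^{\fS}(M,V)=\Lambda\otimes\Lambda'\otimes(L\otimes L)_{\fS}.
\]
Write $e_{ij}\coloneqq e_i-e_j$, where $(e_i)$ is the standard basis of $\Z^N$. The $e_{1j}$ with $j\geq2$ form a basis of $L$, so $(L\otimes L)_{\fS}$ is generated by $e_{12}\otimes e_{12}$ and $e_{12}\otimes e_{13}$. The identity
\[
e_{12}\otimes e_{12}=e_{12}\otimes e_{13}+e_{21}\otimes e_{23}
\]
shows that the first generator is twice the second in the coinvariants. So $(L\otimes L)_{\fS}$ is cyclic, and $H_2^{\fS}(M,V)$ is generated by four elements.
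\end{proof}

Since the statement is topological, Theorem~\ref{thm:torsion} holds for every hyper-K\"ahler manifold of generalized Kummer type.

\end{document}
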